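\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\let\eps=\varepsilon
\let\p\partial
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Sph{\mathbb S}
\def\HH{\mathsf{H}}
\def\XX{\mathcal{X}}
\def\CC{\mathcal{C}}
\def\Jet{{\mathcal J}}
\def\Sky{\mathfrak S}
\def\OO{\mathrm O}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{{\Alph{mainthm}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\aftersubsec}{\hfill\nopagebreak\par\smallskip\noindent}

\begin{document}

\title{D\'ej\`a vu moments and the stable classification of links of skies}
\author{Claude}
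\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider two chronologically related events with disjoint skies in a globally hyperbolic spacetime, and multiply the spacetime by a Euclidean space of large dimension. We prove that the skies then form a d\'ej\`a vu Legendrian link if and only if the space of causal curves between the events is not acyclic, whereas d\'ej\`a vu moments survive all deformations if and only if this space is not contractible. For Euclidean Cauchy surfaces, its stable homotopy type is a complete invariant of the link. We also disprove Nemirovski's conjecture on d\'ej\`a vu moments in every dimension.
\end{abstract}

\maketitle

\section{Introduction and overview}

Let $\XX$ be a globally hyperbolic spacetime of dimension at least three. The light rays through an event $x\in\XX$ form its {\it sky\/} $\Sky_x$, a Legendrian sphere in the contact manifold of all light rays. We call a pair of events $(x,y)$ {\it admissible\/} if $y$ lies in the chronological future of $x$ and no null geodesic contains both of them. In that case $(\Sky_x,\Sky_y)$ is a Legendrian link, and there is a positive Legendrian isotopy from $\Sky_x$ to~$\Sky_y$.

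Nemirovski~\cite{Ne} calls this link a {\it d\'ej\`a vu link\/} if no such isotopy is embedded. He proved that every future-directed timelike curve from $x$ to $y$ then has a {\it d\'ej\`a vu moment}, i.e.\ a point reached by a null geodesic from an earlier point of the curve. He conjectured the converse for all Cauchy surfaces not homeomorphic to the sphere~\cite[Conjecture~4.4]{Ne}. The conjecture is an instance of a broader problem. For most Cauchy surfaces, the link of skies is known to detect whether two events are causally related~\cite{NT,ChNe1,ChNe2}. What else does it know about them?

We answer this question {\it stably}, that is, in the product $\XX\times\R^N$ with a flat spacelike factor of large dimension. The events are identified with $(x,0)$ and $(y,0)$. The answer is given in terms of the space $\CC(x,y)$ of future-directed causal curves from $x$ to $y$. Its homotopy type is that of a finite complex and is the same in $\XX$ and in $\XX\times\R^N$.

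\begin{df}
A {\it deformation\/} of an admissible pair is a smooth family $(g_s,x_s,y_s)$, $s\in[0,1]$, of globally hyperbolic metrics that agree outside a compact set and pairs of events admissible for these metrics. The d\'ej\`a vu between $x$ and $y$ is {\it removable\/} if, after a deformation, they are joined by a future-directed timelike curve without d\'ej\`a vu moments.
\end{df}

\begin{mainthm}
\label{ThmA}
Let $(x,y)$ be an admissible pair in an arbitrary globally hyperbolic spacetime $\XX$. The following holds in $\XX\times\R^N$ for all sufficiently large~$N$.
\begin{itemize}
\item[(i)] $(\Sky_x,\Sky_y)$ is a d\'ej\`a vu link if and only if $\widetilde\HH_*(\CC(x,y);\Z)\ne 0$.
\item[(ii)] The d\'ej\`a vu between $x$ and $y$ is removable if and only if $\CC(x,y)$ is contractible.
\end{itemize}
\end{mainthm}

For Euclidean Cauchy surfaces we obtain a complete classification. Recall that two finite complexes are {\it stably equivalent\/} if their $r$-fold suspensions are homotopy equivalent for some~$r$.

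\begin{mainthm}
\label{ThmB}
Let $(x_0,y_0)$ and $(x_1,y_1)$ be admissible pairs in spacetimes $\XX_0$ and $\XX_1$ with Cauchy surface $\R^n$. For all sufficiently large $N$, their links of skies for the products $\XX_i\times\R^N$ are Legendrian isotopic in $ST^*\R^{n+N}$ if and only if $\CC(x_0,y_0)$ and $\CC(x_1,y_1)$ are stably equivalent. Every non-empty finite complex is homotopy equivalent to $\CC(x,y)$ for such a pair and a suitable~$n$.
\end{mainthm}

The next two results involve no extra dimensions.

\begin{mainthm}
\label{ThmC}
Let $(x,y)$ be an admissible pair and $k$ a positive integer. There is a deformation with the following properties. It fixes $x$ and $y$, changes the metric only in a prescribed neighbourhood of $x$, and preserves the Legendrian isotopy class of $(\Sky_x,\Sky_y)$. For the resulting metric, every future-directed timelike curve from $x$ to $y$ has at least $k$ d\'ej\`a vu moments.
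\end{mainthm}

Applied to two nearby events, this disproves Nemirovski's conjecture for every Cauchy surface. The d\'ej\`a vu so created is removable, and one could hope that the conjecture holds up to deformation. The gap between the two parts of Theorem~\ref{ThmA} rules this out.

\begin{mainthm}
\label{ThmD}
If $\dim\XX\ge 8$, then after a compactly supported change of the metric $\XX$ contains an admissible pair such that the d\'ej\`a vu between its events is not removable but their skies do not form a d\'ej\`a vu link.
\end{mainthm}

Theorem~\ref{ThmC} is proved in \S\ref{Unavoidable}. Theorems~\ref{ThmA} and~\ref{ThmB} rest on two constructions. The first one (\S\ref{Unfolding}) uses the extra dimensions to remove all caustics and self-intersections from the null cone of $x$ by a deformation. The skies then become the conormals of two overlapping balls. The second one (\S\ref{Shear}) is a contact shear with no Lorentzian counterpart. It replaces the overlap by its suspension, to which the $h$-cobordism theorem applies. The proofs are assembled in~\S\ref{Proofs}.

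The Morse theory of spaces of causal curves goes back to Uhlenbeck~\cite{Uh}. The balls in \S\ref{Unfolding} are generating hypersurfaces of the kind considered by Pushkar~\cite{Pu} following Chekanov~\cite{Che}. The idea that stable Morse theory can be realised by Lagrangian isotopies is due to Eliashberg and Gromov~\cite{EG1,EG2}. Homological and stable homotopy {\it invariants\/} of Legendrians have been studied in~\cite{Tr,Ne,TT}, and Courte and Shende~\cite{CoSh} have used sheaves of spectra to classify the generating functions of a fixed Legendrian. The invariance statement that we need (\S\ref{Invariance}) is a direct application of sheaf quantisation~\cite{GKS}. The main point of this paper is the opposite implication, namely, the construction of isotopies and deformations from homotopy equivalences.

\section{Lorentz geometry}

\subsection{Spacetimes and winds}
\label{Winds}
\aftersubsec
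All our notions are conformally invariant. By~\cite{BeSa}, we may therefore assume that $\XX=M\times\R$ with the metric $dt^2-h_t$, where $M$ is connected, $n=\dim M\ge2$, the $h_t$ are Riemannian metrics, and the slices $M_t=M\times\{t\}$ are Cauchy surfaces. The origin of $t$ will be chosen as convenient. We use the standard notation $\le$, $\ll$, $J^\pm$, and $I^\pm$. In a convex normal neighbourhood, $\sigma(z,z')$ denotes the Lorentz square of the vector $\exp_z^{-1}z'$. It is positive for timelike vectors.

A {\it wind\/} is a compactly supported vector field $Z$ on $\XX$ tangent to the slices. As in Zermelo's navigation problem, it defines the metric
$$
dt^2-h_t(dz-Z\,dt,\,dz-Z\,dt).
$$
The slices remain Cauchy surfaces. Indeed, a future-directed causal curve on which $t$ is bounded either has an endpoint or eventually leaves $\supp Z$, and then it is causal for the old metric. The same holds for the past direction. Null geodesics parametrised by $t$ are the trajectories of the Hamiltonian $|P|_{h_t}+P(Z)$ on the complement of the zero section in $T^*M$. A moving hypersurface in $M$ with unit normal $\nu$ is carried by the null geodesics with momentum $P=h_t(\nu,\cdot)$ if and only if
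\begin{equation}
\label{speed}
\text{its normal velocity equals }\ 1+h_t(Z,\nu).
\end{equation}

We identify the space of light rays with $ST^*M$ by taking the direction of $-P$ at $t=0$. With this sign, future-directed timelike curves induce positive isotopies of skies. Another choice of the slice changes links by a Legendrian isotopy.

All deformations that we construct consist in changing the wind and moving the events. They induce Legendrian isotopies of links in $ST^*M$ and so preserve the property of being a d\'ej\`a vu link. To check that such a family starting at an admissible pair is a deformation, it suffices to check that the skies stay disjoint. The reason is that $\le$ is closed, $\ll$ is open, and the two relations agree for events with disjoint skies.

\subsection{Spaces of causal curves}
\aftersubsec
The space $\CC(x,y)$ consists of continuous future-directed causal curves and carries the Hausdorff topology on their images. Equivalently, this is the topology of uniform convergence of curves parametrised by~$t$. Scaling the second factor of $\XX\times\R^N$ to zero shows that this factor does not affect the homotopy type.

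\begin{lem}
\label{Stability}
The homotopy type of $\CC(x,y)$ is invariant under deformations.
\end{lem}

\begin{proof}
It is enough to consider $s$ close to a given $s_0$. By the stability of global hyperbolicity~\cite{BM}, the cones of all these $g_s$ lie in the cones of a single globally hyperbolic metric. Its splitting provides common spacelike Cauchy slices, and all curves in question stay in a compact set. Choose $k-1$ slices between $x_s$ and $y_s$ cutting every such curve into arcs contained in small convex normal neighbourhoods. Let $\Gamma_s$ be the compact set of chains
$$
x_s=z_0\le z_1\le\dots\le z_{k-1}\le z_k=y_s
$$
with $z_i$ on the $i$-th slice. Replacing longer and longer initial parts of the arcs by geodesics retracts $\CC(x_s,y_s)$ onto the space of broken geodesics, which is homeomorphic to~$\Gamma_s$.

In a fixed neighbourhood of $\Gamma_{s_0}$, the set $\Gamma_s$ is given by the inequalities $\sigma_i^s\ge0$, where $\sigma_i^s=\sigma(z_{i-1},z_i)$ is computed for $g_s$. If $\sigma_i^s=0$, the first variation formula gives
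\begin{equation}
\label{firstvar}
-d\sigma_i^s=P_i^+\,dz_i-P_i^-\,dz_{i-1},
\end{equation}
where $P_i^-$ and $P_i^+$ are the non-zero momenta at the beginning and the end of the $i$-th null segment. Suppose that $\sum\lambda_i\,d\sigma_i^s=0$ at a point of $\Gamma_s$, where the $\lambda_i\ge0$ are not all zero and $\lambda_i=0$ unless $\sigma_i^s=0$. Then
\begin{equation}
\label{matching}
\lambda_iP_i^+=\lambda_{i+1}P_{i+1}^-,\qquad i=1,\dots,k-1.
\end{equation}
Hence, all $\lambda_i$ are positive and the chain is an unbroken null geodesic. This contradicts admissibility.

It follows that at each point of $\Gamma_{s_0}$ some vector increases all those $\sigma_i^{s_0}$ which vanish there. A partition of unity yields a vector field $V$ and an $\eps>0$ with the following property. On the compact neighbourhood $\Gamma=\{\sigma_i^{s_0}\ge-\eps \text{ for all } i\}$ of $\Gamma_{s_0}$, we have $V\sigma_i^s\ge1$ wherever $|\sigma_i^s|\le2\eps$, provided that $s$ is close to $s_0$. The forward flow of $V$ preserves $\Gamma$ and $\Gamma_s\subset\Gamma$ and takes $\Gamma$ into $\Gamma_s$ in time $2\eps$. So $\Gamma_s\simeq\Gamma$ for all these~$s$.
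\end{proof}

\begin{cor}
\label{Removable}
If the d\'ej\`a vu between $x$ and $y$ is removable, then $\CC(x,y)$ is contractible.
\end{cor}

\begin{proof}
Sliding $y$ towards $x$ along a timelike curve without d\'ej\`a vu moments is a deformation. Once $y$ is close to $x$, the preceding proof with $k=1$ retracts $\CC(x,y)$ to a point.
\end{proof}

\subsection{Steering null cones}
\aftersubsec
A {\it ball\/} in a manifold is the image of a smooth embedding of the closed disc of the same dimension. By the disc theorem~\cite{Pa}, two such embeddings into a connected manifold are ambiently isotopic, possibly after precomposing one of them with a reflection.

We say that an event $x$ with $t(x)<0$ {\it spans\/} a ball $B\subset M$ if the null geodesics from $x$ embed the sphere of null directions into $M_t$ for every $t\in(t(x),0]$, and these spheres bound a smooth family of balls $B_t$ that shrinks to $x$ and has $B_0=B$. The definition for events in $\{t>0\}$ is symmetric. An event spans a small ball whenever the slice $M_0$ is close enough to it.

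\begin{lem}
\label{Steering}
Suppose that $x$ spans $B$, and let $B^s$, $s\in[0,1]$, be an isotopy of $B=B^0$ within an open set $V\subset M$. For every small $\eps>0$, there is a smooth family of winds $Z_s$ supported in $V\times(-\eps,0)$ such that $Z_0=0$ and $x$ spans $B^s$ after $Z_s$ is added to the existing wind.
\end{lem}

\begin{proof}
Propagate the outwardly co-oriented sphere $\p B^s$ backwards along null geodesics. This gives balls $B^s_t\subset V$ for $t\in[-\eps,0]$, and $B^0_t=B_t$. Let $\beta:[-\eps,0]\to[0,1]$ be equal to $0$ near $-\eps$ and to $1$ near $0$. The normal velocity of $\p B_t^{s\beta(t)}$ differs from the value in~\eqref{speed} by a function that vanishes wherever $s\beta'(t)=0$. Multiply this function by the unit normal and extend the result to a wind.
\end{proof}

In particular, any two balls in $M$ are spanned by a past and a future event for a suitable wind. A related modification of the metric is used by Bauermeister~\cite{Ba} to produce refocusing.

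\begin{lem}
\label{TwoBalls}
Suppose that $t(x)<0<t(y)$, $x$ spans $B$, and $y$ spans $B'$. Then $\Sky_x$ is the inward conormal of $\p B$ and $\Sky_y$ is the outward conormal of $\p B'$. Moreover, $J^+(x)\cap M_0=B$, $J^-(y)\cap M_0=B'$, and $\CC(x,y)\simeq B\cap B'$.
\end{lem}

\begin{proof}
The first assertion follows from our sign convention. Let $K$ be the solid cone formed by $y$ and the balls $B'_t$. Extend the inward unit normal of $\p B'_t$ to a field $\nu$ with $|\nu|\le1$. The field $\p_t+Z+\nu$ is causal and tangent to the lateral boundary of $K$. Starting from $z\in K$, follow it up to a fixed slice close to $y$ (if $z$ lies below that slice) and continue along the geodesic to $y$. This defines a continuous family of causal curves $\varkappa_z$ from $z$ to~$y$.

The complement of $K$ in $M\times[0,t(y)]$ is connected and is not contained in $J^-(y)$. It does not meet $\p J^-(y)$, which lies on the null cone of $y$. Hence, $K=J^-(y)\cap\{t\ge0\}$.

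Now replace longer and longer final parts of a curve from $\CC(x,y)$ by the curves $\varkappa_z$ until $z$ reaches $M_0$, and do the same at $x$. This retracts $\CC(x,y)$ onto a copy of $B\cap B'$.
\end{proof}

\subsection{Unavoidable d\'ej\`a vu moments}
\label{Unavoidable}
\aftersubsec
To prove Theorem~\ref{ThmC}, we let $x$ span a ball with many tentacles.

\begin{proof}[Proof of Theorem~\ref{ThmC}]
The union of the null geodesics through $y$ is closed. So it misses a neighbourhood $U\subset I^-(y)$ of $x$, which may be taken as small as we like. Choose $M_0$ just above $x$, so that $x$ spans a ball in a connected coordinate neighbourhood $V$ with $V\times[t(x),0]\subset U$. We may assume that the $h_t$-norm and the Euclidean norm on $V$ differ by a factor of at most $2$ for $0\le t\le\delta$. By Lemma~\ref{Steering}, $x$ can be made to span any ball $B\subset V$ by winds supported in $U\cap\{t<0\}$. These winds do not affect the null geodesics through $y$ and so define a deformation.

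Let $\gamma$ be a timelike curve from $x$ to $y$ parametrised by $t$. For $w\in V$, put
$$
\tau(w)=\min\{t\ge0\mid (w,0)\le\gamma(t)\}.
$$
This function is continuous and vanishes only at $\gamma(0)$.

We claim that {\it if $w$ is a local minimum of $\tau|_B$ and $\tau(w)>0$, then $\gamma(\tau(w))$ lies on a null geodesic from~$x$.} Indeed, $(w,0)$ is not in $I^-(\gamma(\tau(w)))$ and is therefore joined to $\gamma(\tau(w))$ by a null geodesic. A point of this geodesic close to $w$ spans a ball $B'$ with $w\in\p B'$, and $\tau<\tau(w)$ on $\Int B'$. So $B$ and $\Int B'$ are disjoint near $w$. Hence, the inward normal of $\p B'$ at $w$ is the outward normal of $\p B$, and our geodesic continues a null geodesic from~$x$.

It remains to choose $B$ so that $\tau|_B$ has many local minimum values for {\it every\/}~$\gamma$. Let $\Delta\subset V$ be a round ball with centre $c$ and radius $6a$, where $a\le\delta$. Choose finitely many disjoint round balls $\Delta_0,\Delta_1,\ldots\subset\Int\Delta$, the {\it satellites\/} of $\Delta$, as follows. The ball $\Delta_0$ has centre $c$ and radius at most $a$. Every open ball of radius $a/2$ with centre within $3a$ of $c$ contains a satellite. If $\gamma(0)\notin\Delta$, then
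\begin{equation}
\label{satellite}
\max\nolimits_{\Delta_j}\tau<\min\nolimits_{\Delta_0}\tau\quad\text{for some } j.
\end{equation}
To see this, let $w$ minimise $\tau$ on $\Delta_0$. We have $\tau(w)>a$, because otherwise $\gamma(0)$ would be within $4a$ of $w$. At time $a$, a causal curve from $(w,0)$ to $\gamma(\tau(w))$ passes through a point $v$ within $3a$ of $c$. The open ball of radius $a/2$ about $v$ lies in $I^-(v,a)$, so $\tau<\tau(w)$ on it. This proves~\eqref{satellite}.

Start with two disjoint small round balls and pass to satellites $k$ times. One of the two initial balls does not contain $\gamma(0)$. By~\eqref{satellite} and induction, there are $2^k$ balls of the $k$-th generation on which $\tau$ is positive and has pairwise disjoint ranges.

In each ball $\Delta$ of the $k$-th generation, choose an embedded arc that starts at its centre and visits all its satellites. Join the initial points of these arcs to a common root so as to obtain an embedded tree in $V$. Let $B$ be a thin smooth regular neighbourhood of this tree. It is a ball that does not depend on $\gamma$. The compact part $T_\Delta\subset B\cap\Delta$ surrounding the arc meets the closure of $B\setminus T_\Delta$ only inside $\Delta_0$. If $\gamma(0)\notin\Delta$, then by~\eqref{satellite} the minimum of $\tau$ on $T_\Delta$ is attained outside $\Delta_0$, so it is a local minimum on $B$. This gives at least $2^k$ distinct d\'ej\`a vu moments.
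\end{proof}

\begin{rem}[Asymmetry]
Apply this construction to the Minkowski spacetime. The straight segment from $x$ to $y$ avoids the past null cone of $y$ before reaching~$y$, as does every timelike curve from $x$ to $y$ for the new metric. Yet each of these curves returns to the future null cone of $x$. After time reversal, this also refutes the geometric consequence of the conjecture pointed out at the end of~\cite{Ne}.
\end{rem}

\section{Pairs of balls}

\subsection{Equivalence and thickening}
\aftersubsec
By a {\it pair of balls\/} $(B,B')$ in a manifold we mean two intersecting balls without {\it external tangencies}, i.e.\ without common boundary points at which the outward conormals are opposite. Its {\it link\/} consists of the inward conormal of $\p B$ and the outward conormal of $\p B'$. Two pairs are {\it equivalent\/} if they are isotopic through pairs of balls. By Lemma~\ref{Steering} applied on both sides of $M_0$, events spanning a pair of balls can be deformed to span any equivalent pair.

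For every pair, there is a vector field pointing strictly into each of the two balls along its boundary. As in the proof of Lemma~\ref{Stability}, its flow shows that $B\cap B'$, $B\cap\Int B'$, and $\Int B\cap\Int B'$ have the same homotopy type and that this type depends only on the equivalence class. It is the type of a compact smooth domain and hence of a finite complex.

Let $A=\{\rho\le0\}$ be a compact domain in a manifold $M$, where zero is a regular value of $\rho$. Its {\it thickening\/} is
$$
A^{(\ell)}=\{(z,w)\in M\times\R^\ell\mid\rho(z)+|w|^2\le0\}.
$$
The defining functions form a convex set, so $A^{(\ell)}$ is well defined up to isotopy. The thickening of a ball is a ball. An external tangency of two thickened balls can only occur at $w=0$. Hence, thickening is well defined on equivalence classes of pairs of balls. It preserves the homotopy type of $B\cap B'$.

\subsection{Unfolding caustics}
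\label{Unfolding}
\aftersubsec
The following result reduces the stable study of admissible pairs of events to that of pairs of balls.

\begin{prop}
\label{Unfold}
For every admissible pair $(x,y)$ in $\XX$, there exist $N_0\ge1$ and a pair of balls $(B,B')$ in $M\times\R^{N_0}$ with the following property. For every $\ell\ge0$, the pair $(x,y)$ in $\XX\times\R^{N_0+\ell}$ can be deformed by winds so that $x$ spans $B^{(\ell)}$ and $y$ spans $B'^{(\ell)}$.
\end{prop}

Covectors on $M\times\R^N$ will be written as $(P,p)$, where $P\in T^*M$ and $p\in\R^N$. We begin by representing the wavefronts of $x$ as apparent contours of embedded spheres.

\begin{lem}
\label{GenBalls}
Let $t(x)<t_1<0$, and let $V\subset M$ be a neighbourhood of $J^+(x)\cap M_{t_1}$. There exist $N_0\ge1$ and a smooth family of balls $D_t\subset M\times\R^{N_0}$, $t\in[t_1,0]$, with outward unit conormal $(P,p)$ such that
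\begin{itemize}
\item[a)] zero is a regular value of $p:\p D_t\to\R^{N_0}$;
\item[b)] wherever $p=0$, the normal velocity of $\p D_t$ equals $1$ and $P$ is the momentum at time $t$ of a null geodesic from $x$;
\item[c)] $D_{t_1}\subset V\times\R^{N_0}$.
\end{itemize}
\end{lem}

\begin{proof}
Divide $[t(x),t]$ into $k\ge2$ equal parts by points $\theta_0<\dots<\theta_k$. To vectors $v_1,\dots,v_k\in\R^n$ we associate a chain of events $z_i\in M_{\theta_i}$ as follows. Put $z_0=x$, and let $z_i$ be the point of $M_{\theta_i}$ on the geodesic leaving $z_{i-1}$ with velocity $\p_t+v_i$. Here $\R^n$ is identified with $T_{z_{i-1}}M$ by an orthonormal frame depending smoothly on $(t,v_1,\dots,v_{i-1})$.

The chains with all $|v_i|\le1$ are causal and stay in a compact set independent of $k$. For large $k$, the map $v_i\mapsto z_i$ is therefore an embedding of the closed unit disc. So, for each $t$, both $(z_1,\dots,z_k)$ and $(z_k,v_1,\dots,v_{k-1})$ are coordinates on a neighbourhood of the product of $k$ unit discs. We use the latter coordinates to regard this neighbourhood as an open subset of $M\times\R^{N_0}$, where $N_0=n(k-1)$.

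Put $c_i=|v_i|^2-1$. Where $c_i=0$, the differential $dc_i$ is a positive multiple of $-d\sigma(z_{i-1},z_i)$. Rescaling the momenta in~\eqref{firstvar}, we write it as $P_i^+dz_i-P_i^-dz_{i-1}$. Consider a combination $\sum\lambda_i\,dc_i$ such that $\lambda_i\ge0$, $\sum\lambda_i=1$, and $\lambda_i=0$ unless $c_i=0$. It vanishes on the fibre $\{z_k=\mathrm{const}\}$ if and only if~\eqref{matching} holds. In that case the chain is an unbroken null geodesic determined by the unit vector $v_1$, and the $\lambda_i$ are uniquely determined positive numbers $a_i(t,v_1)$. Extend the $a_i$ to smooth positive functions of $t$ and $v_1\in\R^n$ with sum~$1$, and define
$$
D_t=\{F\le0\},\qquad F=\sum_{i=1}^k a_i\,e^{c_i/\eps}-1,
$$
for a small $\eps>0$.

The exponentials are bounded on $D_t$ independently of $\eps$. So $c_i\le\mathrm{const}\cdot\eps$ there. Thus, $D_t$ is a compact subset of our neighbourhood and (c) holds. On $\{F=0\}$ we have $\max c_i\ge0$. The derivative of $F$ along the radial field of $\R^{nk}$ is therefore at least $2\eps^{-1}\min a_i-\mathrm{const}>0$ on this set. Hence, $D_t$ is a smooth star-shaped ball.

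Put $s_i=c_i/\eps$ and $\lambda_i=a_ie^{s_i}$. The zeros of $p$ are the solutions of the system
\begin{equation}
\label{system}
\sum\lambda_i=1,\qquad
\Bigl(\sum\lambda_i\,dc_i+\eps\sum e^{s_i}da_i\Bigr)\Big|_{z_k=\mathrm{const}}=0.
\end{equation}
Every unbroken null geodesic is a solution, because $s_i=0$ on it and $\sum da_i=0$. We claim that for small $\eps$ there are no other solutions and the system is regular.

By the discussion of~\eqref{matching}, solutions can only accumulate as $\eps\to0$ at unbroken null geodesics with $\lambda_i=a_i$, that is, with $s_i=0$. Near those, substitute $v_i=\sqrt{1+\eps s_i}\;\omega_i$ with $|\omega_i|=1$. In the variables $(\omega_i,s_i)$, the system~\eqref{system} extends smoothly to $\eps=0$, where it becomes~\eqref{matching} together with $\sum\lambda_i=1$. The covector $P_{i+1}^-$ is a positive multiple of the dual of $\omega_{i+1}$. So the $i$-th equation in~\eqref{matching} determines $(\lambda_{i+1},\omega_{i+1})$ from the preceding variables non-degenerately, in the manner of polar coordinates. The normalisation then fixes $\lambda_1$. Hence, for fixed $(t,\omega_1)$ the limit system has a unique solution, and this solution is non-degenerate. The implicit function theorem and compactness prove the claim.

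The regularity of~\eqref{system} is (a). At a zero of $p$, the conormal is a positive multiple of $P_k^+dz_k$. As $t$ varies with the null geodesic fixed, the corresponding point stays on $\p D_t$ and its projection to $M$ moves along that geodesic. This gives~(b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Unfold}]
Choose $M_0$ above $x$ and so close below $y$ that $J^-(y)\cap\{t\ge0\}$ lies in a small convex normal neighbourhood. Write $\sigma$ for the restriction of $\sigma(\cdot,y)$ to $M_0$. In $\XX\times\R^N$, the event $y$ spans the ball $B'_1$, where
$$
B'_R=\{(z,w)\in M\times\R^N\mid |w|^2\le R^2\sigma(z)\}.
$$
As $R\to\infty$, these balls converge smoothly on compact sets to the cylinder $B'_\infty=\{\sigma\ge0\}\times\R^N$.

Let $U\subset\XX$ be a neighbourhood of $x$ missing all null geodesics through $y$. Choose $t_1$ just above $t(x)$ and a connected open set $V\supset J^+(x)\cap M_{t_1}$ with $V\times[t(x),t_1]\subset U$. Take $D_t$ from Lemma~\ref{GenBalls} and put $N=N_0+\ell$. The thickenings $D_t^{(\ell)}$ satisfy (a)--(c) as well. By (b) and admissibility, $D_0$ has no external tangencies with $B'_\infty$. So it has none with $B'_R$ for all $R\ge R_0$, if $R_0$ is large. We will prove the proposition for the pair $(D_0,B'_{R_0})$ in $M\times\R^{N_0}$.

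\smallskip\noindent
{\it Step 1. A wind that unfolds the cone of $x$.}
Apply Lemma~\ref{Steering} to the slice $t=t_1$. It gives a wind $Z'$ supported in $U\times\R^N$ for which the cone of $x$ is embedded up to time $t_1$ and bounds $D_{t_1}^{(\ell)}$ at that time. By (a), (b), and Hadamard's lemma, the normal velocity of $\p D^{(\ell)}_t$ can be written as $1+p\cdot Z''$ for a smooth $\R^N$-valued function $Z''$. The spheres $\p D_t^{(\ell)}$ are embedded, so $Z''$ extends to a compactly supported field on $M\times\R^N\times[t_1,0]$ tangent to the factor~$\R^N$. By~\eqref{speed}, in this wind the cone of $x$ follows $\p D_t^{(\ell)}$ up to $t=0$.

Multiply $Z''$ by a cut-off function of $t$ that vanishes near $t_1$ and $0$ and equals $1$ outside very short intervals at these points. The resulting change in the Hamiltonian flow is $C^\infty$-small in the phase space variables, uniformly in $t$. Hence, for the wind $Z=Z'+Z''$, the event $x$ spans a ball $D$ as $C^\infty$-close to $D_0^{(\ell)}$ as we wish. We make it so close that $D$ is isotopic to $D_0^{(\ell)}$ without external tangencies with~$B'_\infty$.

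\smallskip\noindent
{\it Step 2. Rays in the winds $sZ$, $s\in[0,1]$.}
Let $K$ be the compact set of positions and directions of momenta at $t=0$ of the rays from $x$ in all these winds. We claim that $K$ misses the inward conormal of $\p B'_\infty$. A point of this conormal has $p=0$, and its component $P$ belongs to a null geodesic $\beta$ of $\XX$ through $y$. Outside $\supp Z'$, the Hamiltonian is
$$
\sqrt{|P|^2+|p|^2}+s\,p\cdot Z''.
$$
Its flow preserves $\{p=0\}$ and projects there to the null geodesic flow of $\XX$. Since $\beta$ misses $U$, our ray projects to $\beta$ for all $t\le0$ and does not pass through $x$. This proves the claim.

By compactness, we can now fix $R\ge R_0$ so that $K$ misses the inward conormal of $\p B'_R$ and the isotopy from Step~1 has no external tangencies with~$B'_R$.

\smallskip\noindent
{\it Step 3. The deformation.}
First, use Lemma~\ref{Steering} in $\{t>0\}$ to let $y$ span $B'_r$, where $r$ grows from $1$ to $R$. There is no wind in $\{t\le 0\}$ yet, so on a ray from $x$ the coordinate $w$ at $t=0$ is a positive multiple of $p$. On a ray going to $y$, it is a negative multiple of $p$. A common ray would have $w=p=0$ and give a null geodesic from $x$ to $y$ in $\XX$. Hence, the skies stay disjoint.

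Next, add the wind $sZ$, where $s$ grows from $0$ to $1$. The skies stay disjoint by Step~2. The events now span $(D,B'_R)$. This pair is equivalent to $(D_0^{(\ell)},B'_R)$ and hence to the thickening of $(D_0,B'_{R_0})$.
\end{proof}

\subsection{Clasps}
\label{Clasps}
\aftersubsec
Let $A\subset\R^m$ be a non-empty compact smooth domain, not necessarily connected.

\begin{df}
A pair of balls $(B,B')$ in an $(m+1)$-manifold is a {\it clasp along\/} $A$ if $B\cap B'$ lies in a chart with coordinates $(q,u)\in\R^m\times\R$ in which
$$
B=\{u\ge f(q)\},\qquad B'=\{u\le0\},\qquad A=\{f\le0\}.
$$
\end{df}

The absence of external tangencies means that zero is a regular value of $f$. Clearly, $B\cap B'\simeq A$. To recognise a clasp, it is enough to find a box of the form (open disc)$\,\times\,$(interval) that contains $B\cap B'$ and in which $B$ and $B'$ are the regions above and below two graphs.

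Clasps along any $A$ exist in any $(m+1)$-manifold. One starts with two disjoint balls given by $\{u\ge1\}$ and $\{u\le0\}$ in a chart and replaces the constant $1$ by $f$ over a compact set. Changing $f$ over a compact set with $A$ fixed, or moving $A$ by an isotopy, gives an equivalent clasp.

\begin{lem}
\label{ClaspLemma}
{\rm (i)} If $A$ is invariant under a reflection in a hyperplane, then all clasps along $A$ in a connected manifold are equivalent.

\noindent
{\rm (ii)} The $\ell$-fold thickening of a clasp along $A$ is equivalent to a clasp along $A^{(\ell)}$.

\noindent
{\rm (iii)} The one-fold thickening of any pair of balls in $\R^m$ is equivalent to a clasp.
\end{lem}

\begin{proof}
(i) Let $D$ be a large round disc containing $A$ and invariant under the reflection. We may assume that $f=1$ near $\p D$ and that the values of $f$ on $D$ lie in an arbitrarily small neighbourhood of $[0,1]$. Replacing $f$ by $1$ on $D$ gives two disjoint balls joined by the cylinder $D\times[0,1]$. By the disc theorem in the two boundary spheres and the uniqueness of collars, this dumbbell has a neighbourhood diffeomorphic to that of a rotationally symmetric one, with the coordinates near the cylinder preserved. The neighbourhood may be taken to be a ball. By the disc theorem again, any two such dumbbells are ambiently isotopic up to a reflection in $q$. The clasp is recovered from the dumbbell and~$A$.

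\smallskip\noindent
(ii) Choose defining functions of $B$ and $B'$ equal to $f-u$ and $u$ on a large box. Over this box, the thickened balls are $\{u\ge f+|w|^2\}$ and $\{u\le-|w|^2\}$.

\smallskip\noindent
(iii) By the disc theorem, $B$ has a defining function $\rho\ge-\eps$ equal to $|q|^2$ outside a compact set such that $d\rho\ne0$ wherever $\rho>-\eps$, and such that $\{-\eps<\rho\le\eps\}$ is a thin collar of $\p B$. Choose $\rho'$ for $B'$ in the same way. If the collars are thin enough, $d\rho$ and $d\rho'$ never have opposite directions on their intersection. For $s\ge0$, consider the balls
$$
B_s=\{\rho(q)+u^2-2su\le0\},\qquad B'_s=\{\rho'(q)+u^2+2su\le0\}.
$$
At an external tangency, we would have $\rho+\rho'=-2u^2$, and hence $\rho,\rho'\le\eps$. We would also have
$$
d\rho=-\lambda\,d\rho',\qquad u-s=-\lambda(u+s),\qquad\lambda>0.
$$
By the choice of the collars, $d\rho=d\rho'=0$. So $\rho=\rho'=-\eps$, whence $u\ne0$ and $4su=\rho-\rho'=0$. Then $s=0$ and $u=-\lambda u$, which is absurd.

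Thus, all pairs $(B_s,B'_s)$ are equivalent to the thickening $(B_0,B'_0)$. The intersections $B_s\cap B'_s$ lie in the fixed compact set $\{\rho+\rho'+2u^2\le0\}$. Take $R$ large and then $s$ much larger. In the box $\{|q|<R,\ |u|<s\}$, the two balls are given by $u\ge s-\sqrt{s^2-\rho}$ and $u\le\sqrt{s^2-\rho'}-s$. So they form a clasp.
\end{proof}

\begin{cor}
\label{ToClasp}
Let $(x,y)$ be an admissible pair. Suppose that $M=\R^n$ or that $\CC(x,y)$ is acyclic. Then there exist $N_1$ and a compact Euclidean domain $A\simeq\CC(x,y)$ such that for every $\ell\ge0$ the pair $(x,y)$ in $\XX\times\R^{N_1+\ell}$ can be deformed by winds to span a clasp along~$A^{(\ell)}$.
\end{cor}

\begin{proof}
Take $(B,B')$ from Proposition~\ref{Unfold}. By Lemmas~\ref{Stability} and~\ref{TwoBalls}, $B\cap B'\simeq\CC(x,y)$. If $M=\R^n$, apply parts (iii) and (ii) of Lemma~\ref{ClaspLemma}.

In the acyclic case, the open set $W=\Int B\cup\Int B'$ is homotopy equivalent to the suspension of an acyclic complex and hence contractible. By a theorem of Stallings~\cite{St}, the product of a contractible open manifold with $\R^j$, $j\ge1$, is diffeomorphic to a Euclidean space if its dimension is at least five. After shrinking both balls slightly, their three-fold thickenings lie in the Euclidean space $W\times\R^3$. Lemma~\ref{ClaspLemma} applies there.
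\end{proof}

\section{Legendrian links of clasps}

\subsection{A contact shear}
\label{Shear}
\aftersubsec
Over the chart of a clasp, the covectors $du-p\,dq$ form an open subset of the co-sphere bundle that is contactomorphic to $\Jet^1(\R^m)$. The link meets it in $j^1(f)$ and the zero section $\OO$. (Lagrangian discs associated to domains in a similar way are used in~\cite{LS}.)

Let $Q$ be a non-degenerate quadratic form. A {\it $Q$-function\/} is a smooth function $F$ such that zero is its regular value and $F-Q$ is constant outside a compact set. Two $Q$-functions are {\it equivalent\/} if they are joined by a smooth path of $Q$-functions with a common compact set. The constant is allowed to vary. Linear interpolation shows that $Q$-functions with the same set $\{F\le0\}$ are equivalent.

Every compact domain $A\subset\R^k$ has a defining function of the form
$$
f(a)=|a|^2+c+\psi(a),
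$$
where $\psi$ has compact support and the constant $c$ can be prescribed. Let $\chi$ be a cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $R$ large, put
$$
f^{(r)}(a,b)=|a|^2+|b|^2+c+\chi(|b|/R)\,\psi(a),\qquad b\in\R^r.
$$
This is a defining function of the same form for $A^{(r)}$, and it is strictly increasing in~$|b|$.

The map
$$
\Psi(a,b,p_a,p_b,u)=\bigl(a,\ b-p_b,\ p_a,\ p_b,\ u-\tfrac12|p_b|^2\bigr)
$$
of $\Jet^1(\R^{k+r})$ preserves the contact form and fixes $\OO$ pointwise. It takes $j^1(f(a)+|b|^2)$ to $j^1(f(a)-|b|^2)$. For large $R$, the map $b\mapsto b-\p_bf^{(r)}$ is a $C^1$-small perturbation of $b\mapsto-b$ supported in $\{R\le|b|\le2R\}$. Hence,
$$
\Psi\bigl(j^1(f^{(r)})\bigr)=j^1(F)
$$
for a $Q$-function $F$ with $Q=|a|^2-|b|^2$. We have $F=f(a)-|b|^2$ unless $a\in\supp\psi$ and $|b|\ge R$. On the latter set, both functions are negative. Therefore
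\begin{equation}
\label{sublevel}
\{F\le0\}=\{(a,b)\mid f(a)\le|b|^2\}.
\end{equation}

{\it The domain~\eqref{sublevel} is homotopy equivalent to the $r$-fold suspension $\Sigma^rA$.} Indeed, its interior is covered by the two open subsets on which $f<0$ and $b\ne0$, respectively. They are homotopy equivalent to $A$ and $S^{r-1}$, and their intersection is homotopy equivalent to $A\times S^{r-1}$. So the union is homotopy equivalent to the join $A*S^{r-1}$.

\begin{lem}
\label{ShearLemma}
Let $F_0$ and $F_1$ be obtained in this way from domains $A_0,A_1\subset\R^k$ and the same $r\ge1$. If $F_0$ and $F_1$ are equivalent, then the links of clasps along $A_0^{(r)}$ and $A_1^{(r)}$ in any connected manifold are Legendrian isotopic.
\end{lem}

\begin{proof}
Let $F_s$ be a path of $Q$-functions. The Legendrians $\Psi^{-1}(j^1(F_s))$ connect $j^1(f_0^{(r)})$ to $j^1(f_1^{(r)})$ in the complement of $\OO$. Over the exterior of a large disc, they are the $1$-jets of the functions $|a|^2+|b|^2+c_s$, which are positive there. Interpolating further out between these functions and the constant $1$ makes the isotopy compactly supported. It can then be implanted into the chart of a clasp. By Lemma~\ref{ClaspLemma}(i), the choice of the clasps is immaterial.
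\end{proof}

\subsection{From homotopy equivalences to Legendrian isotopies}
\aftersubsec
We will produce equivalences of $Q$-functions with the help of the following lemma.

\begin{lem}
\label{HCob}
Let $Q$ be an indefinite non-degenerate form on $\R^m$, $m\ge6$. Let $F_0$ and $F_1$ be $Q$-functions, and put $Y_i=\{F_i\le0\}$. Suppose that $Y_0\subset\Int Y_1$, that this inclusion is an isomorphism on integral homology, and that $Y_1$, $\p Y_0$, and $\p Y_1$ are connected and simply connected. Then $F_0$ and $F_1$ are equivalent.
\end{lem}

\begin{proof}
The cobordism $W=Y_1\setminus\Int Y_0$ is connected. It is simply connected by van Kampen's theorem, and $\HH_*(W,\p Y_0;\Z)=0$ by excision. Outside a compact set, $F_0-F_1$ is a constant $e>0$ and $W=\{-e\le F_1\le0\}$ is trivialised by the gradient flow of $Q$. By the $h$-cobordism theorem~\cite{Mi} in its relative form, this trivialisation extends over $W$. Hence, there is a $Q$-function $G$ without critical values in $[-e,0]$ such that $\{G\le-e\}=Y_0$ and $\{G\le0\}=Y_1$. The functions $F_0$, $G+e$, $G$, and $F_1$ are consecutively equivalent.
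\end{proof}

\begin{prop}
\label{Flexible}
Let $A_0,A_1\subset\R^k$ be non-empty compact domains such that $\Sigma^rA_0\simeq\Sigma^rA_1$ for some $r\ge2$. Then the links of clasps along $A_0^{(\ell)}$ and $A_1^{(\ell)}$ in any connected manifold are Legendrian isotopic for all $\ell\ge k+2r$.
\end{prop}

\begin{proof}
We use Klee's trick~\cite{Kl} to turn a homotopy equivalence into an inclusion, in the spirit of~\cite{Ma}. Choose defining functions $f_i$ with constants $c_0>c_1$ and put
$$
E_i=\{f_i(a)\le|b|^2\}\subset V=\R^k\times\R^r.
$$
These domains are homotopy equivalent and $(r-1)$-connected. The part of $E_0$ where $|b|$ is large lies in $\Int E_1$ and is homotopy equivalent to $S^{r-1}$. So all maps from this part to $\Int E_1$ are homotopic. By the homotopy extension property, there is a smooth homotopy equivalence $\varphi:E_0\to\Int E_1$ equal to the identity outside a compact set.

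Put $V'=\R^{\ell-r}$, so that $\dim V'\ge\dim V\ge3$. Apply the construction of \S\ref{Shear} with $r$ new variables to the functions $f_i^{(\ell-r)}$ on $\R^k\times V'$. This gives $Q$-functions $F_i$ on $V\times V'$. By~\eqref{sublevel}, the domain $Y_i=\{F_i\le0\}$ projects properly onto $E_i$, and the fibres are round discs in $V'$ that degenerate to points over $\p E_i$. Thus, $Y_i$ is the product of $E_i$ and a disc of dimension at least three, with rounded corners. In particular, $Y_i$ and $\p Y_i$ are simply connected. Also, $Y_0\subset\Int Y_1$ outside a compact set.

Let $\varphi_s(v)=(1-s)v+s\varphi(v)$. Choose a round disc $D\subset V$ whose interior contains the support of $\varphi-\mathrm{id}$ and the image of this support under $\varphi$. Let $\iota:V\to V'$ be a compactly supported map that is a linear embedding on $D$. Consider the two consecutive homotopies
$$
v\longmapsto\bigl(v,\ s\eta\,\iota(v)\bigr)\qquad\text{and}\qquad v\longmapsto\bigl(\varphi_s(v),\ \eta\,\iota(v)\bigr),\qquad s\in[0,1],
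$$
of maps $E_0\to V\times V'$. They consist of embeddings. For the second one, this is because $\varphi_s$ maps $E_0\cap D$ into $D$ and fixes the rest of $E_0$, while $\iota$ embeds $D$. For small $\eta>0$, the last embedding lands in $\Int Y_1$. Extend this isotopy to a compactly supported ambient isotopy with time-one map~$\theta$.

The open set $\theta^{-1}(\Int Y_1)$ contains $E_0\times\{0\}$ and all of $Y_0$ except for a compact part. Contract the fibres of $Y_0\to E_0$ over a large compact subset of $E_0$ by a compactly supported flow. This gives a diffeomorphism $\theta'$ with $\theta\theta'(Y_0)\subset\Int Y_1$. The map $\theta\theta':Y_0\to Y_1$ is a homotopy equivalence because $\varphi$ is. Now $F_0$ is equivalent to $F_0\circ(\theta\theta')^{-1}$, which is equivalent to $F_1$ by Lemma~\ref{HCob}. Lemma~\ref{ShearLemma} completes the proof.
\end{proof}

In the case needed for Theorem~\ref{ThmD}, a single new variable is enough.

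\begin{prop}
\label{OneVariable}
Let $A\subset\R^k$, $k\ge5$, be an acyclic compact domain with simply connected complement. Then the link of a clasp along $A^{(1)}$ is Legendrian isotopic to the link of a clasp along a round disc.
\end{prop}

\begin{proof}
Let $A_1=A$, and let $A_0\subset\Int A$ be a small round disc. Choose defining functions with $f_0>f_1$ and take $r=1$. The domains $Y_i=\{f_i(a)\le b^2\}\simeq\Sigma A_i$ are contractible, and $Y_0\subset\Int Y_1$. The boundary $\p Y_i$ is the double of the simply connected manifold $\{f_i\ge0\}$ along $\p A_i$. The latter is connected because $A_i$ is acyclic. So $\p Y_i$ is simply connected, and Lemmas~\ref{HCob} and~\ref{ShearLemma} apply.
\end{proof}

\subsection{Invariance of the stable homotopy type}
\label{Invariance}
\aftersubsec
We use the theorem of Guillermou, Kashiwara, and Schapira~\cite{GKS} in the following form. A compactly supported contact isotopy of $ST^*M$ induces an autoequivalence of the category of sheaves on $M$. This autoequivalence moves microsupports in $ST^*M$ by the time-one map of the isotopy and does not change sheaves outside a compact set. The theorem holds for sheaves of spectra, see~\cite[\S2]{JT} and~\cite[\S3]{Ku}.

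\begin{lem}
\label{Invariant}
Suppose that two pairs of balls $(B_0,B'_0)$ and $(B_1,B'_1)$ in a connected non-compact manifold of dimension at least two have Legendrian isotopic links. Then $K_0=B_0\cap B'_0$ and $K_1=B_1\cap B'_1$ are stably equivalent.
\end{lem}

\begin{proof}
Let $B$ be a ball. A compactly supported sheaf with microsupport in one of the two conormals of $\p B$ is locally constant off $\p B$. So it vanishes outside $B$ and is constant on $\Int B$. For the inward conormal, the microsupport condition says that it is a constant sheaf on the closed ball extended by zero. For the outward conormal, it is a constant sheaf on $\Int B$ extended by zero. In both cases, such sheaves form a category equivalent to that of spectra.

Extend the isotopy of links to a compactly supported contact isotopy and quantise it. Every autoequivalence of the category of spectra takes the sphere spectrum $\Sph$ to a shift of itself. Hence, $\Sph_{B_0}$ and $\Sph_{\Int B'_0}$ are sent to shifts of $\Sph_{B_1}$ and $\Sph_{\Int B'_1}$. The spectrum
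$$
\mathrm{Hom}(\Sph_{\Int B'_i},\Sph_{B_i})=\Gamma(B_i\cap\Int B'_i;\Sph)
$$
is Spanier--Whitehead dual to $\Sigma^\infty_+K_i$. So $\Sigma^\infty_+K_0$ and $\Sigma^\infty_+K_1$ agree up to a shift. The shift is zero, because the homology of both begins in degree zero.

Finally, $\Sigma^\infty_+K_i$ is a wedge of copies of $\Sph$ and a $0$-connected spectrum. Its automorphisms therefore act transitively on the primitive elements of $\pi_0$. The cofibre of any such element is thus $\Sigma^\infty K_i$, and we obtain $\Sigma^\infty K_0\simeq\Sigma^\infty K_1$.
\end{proof}

\begin{rem}
Theorem~\ref{ThmA} only requires that $K_0$ and $K_1$ have the same homology over every field. For this, the same argument with sheaves of vector spaces as in~\cite{GKS} is sufficient.
\end{rem}

\section{D\'ej\`a vu links \textit{versus\/} d\'ej\`a vu moments}
\label{Proofs}

\subsection{Stable classification}
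\aftersubsec
We first identify the trivial case.

\begin{lem}
\label{Trivial}
If $x$ and $y$ span a clasp along a round disc, then the d\'ej\`a vu between them is removable. The link of such a clasp is not a d\'ej\`a vu link.
\end{lem}

\begin{proof}
By Lemma~\ref{ClaspLemma}(i), the clasp is equivalent to a pair of slightly overlapping round balls in a chart. Internal tangencies are allowed, so it is also equivalent to a pair with $B\subset\Int B'$. After a deformation, we may assume that $x$ and $y$ span this pair.

Let $\gamma$ be a timelike curve from $x$ to $y$ parametrised by $t$. For $t<0$, the null geodesics through $\gamma(t)$ cross $M_0$ in $B$ by Lemma~\ref{TwoBalls}, whereas those through $y$ cross it in $\p B'$. For $0\le t<t(y)$, the point $\gamma(t)$ lies in $I^-(y)$ and hence strictly inside the embedded null cone of $y$. So sliding $x$ along $\gamma$ is a deformation.

It brings $x$ into a convex normal neighbourhood of $y$ that contains all causal curves between the two events. The timelike geodesic from $x$ to $y$ then has no d\'ej\`a vu moments, and the skies of its points form an embedded positive isotopy. This also proves the second assertion, since every clasp is spanned by some pair of events for a suitable wind.
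\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
(i) Suppose that $\CC(x,y)$ is acyclic. By Corollary~\ref{ToClasp}, the link of skies in $\XX\times\R^{N_1+\ell}$ is Legendrian isotopic to the link of a clasp along $A^{(\ell)}$, where $A$ is a fixed acyclic domain. The suspension $\Sigma^2A$ is contractible. So for large $\ell$, Proposition~\ref{Flexible} allows us to replace $A$ by a round disc. By Lemma~\ref{Trivial}, the link is not d\'ej\`a vu.

Conversely, suppose that the link is not d\'ej\`a vu for some $N\ge N_0$. By Proposition~\ref{Unfold}, it is Legendrian isotopic to the link of a pair of balls in $M\times\R^N$ whose intersection is homotopy equivalent to $\CC(x,y)$. By~\cite[Corollary~2.13]{Ne}, all links whose components lie in a given Legendrian isotopy class and are joined by an embedded positive isotopy are Legendrian isotopic. Hence, our link is isotopic to that of a clasp along a round disc. By Lemma~\ref{Invariant}, $\CC(x,y)$ is acyclic.

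\smallskip\noindent
(ii) The `only if' part is Corollary~\ref{Removable}. If $\CC(x,y)$ is contractible, then so is the domain $A$ in Corollary~\ref{ToClasp}. For large $\ell$, the thickening $A^{(\ell)}$ is a contractible manifold of dimension at least six with simply connected boundary. It is a ball by the $h$-cobordism theorem and is isotopic to a round disc by the disc theorem. It remains to apply Lemma~\ref{Trivial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
Apply Corollary~\ref{ToClasp} to both pairs. After thickening one of the resulting domains $A_i\simeq\CC(x_i,y_i)$, we may assume that they lie in the same $\R^k$. For large $N$, the two links are then Legendrian isotopic to the links of clasps along $A_0^{(\ell)}$ and $A_1^{(\ell)}$ in $\R^{n+N}$, where $\ell=n+N-k-1$. The `if' part follows from Proposition~\ref{Flexible} and the `only if' part from Lemma~\ref{Invariant}.

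A non-empty finite complex is homotopy equivalent to a compact domain $A\subset\R^{n-1}$ for some $n$. By Lemma~\ref{Steering}, a clasp along $A$ is spanned by two events for a suitable wind in the Minkowski spacetime. They form an admissible pair with $\CC(x,y)\simeq A$ by Lemma~\ref{TwoBalls}.
\end{proof}

\subsection{D\'ej\`a vu moments invisible to skies}
\aftersubsec
An acyclic space of causal curves may have a non-trivial fundamental group, and the link of skies need not detect it.

\begin{proof}[Proof of Theorem~\ref{ThmD}]
Let $K$ be an acyclic finite $2$-complex with $\pi_1(K)\ne1$, for instance, a spine of the punctured Poincar\'e homology sphere. Since $n=\dim M\ge7$, it embeds into $\R^{n-2}$ with codimension at least three. A smooth regular neighbourhood $A$ of $K$ therefore has simply connected complement. By Lemma~\ref{Steering}, there is a wind for which two events $x$ and $y$ span a clasp along $A^{(1)}$ in $M$. Then $\CC(x,y)\simeq K$ by Lemma~\ref{TwoBalls}, so the d\'ej\`a vu is not removable by Corollary~\ref{Removable}. On the other hand, $(\Sky_x,\Sky_y)$ is not a d\'ej\`a vu link by Proposition~\ref{OneVariable} and Lemma~\ref{Trivial}.
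\end{proof}

The last argument needs room for the $h$-cobordism theorem, and we do not know what happens in the physical dimension.

\begin{que}
Let $(x,y)$ be an admissible pair in a spacetime with Cauchy surface $\R^2$ or $\R^3$, and suppose that $(\Sky_x,\Sky_y)$ is not a d\'ej\`a vu link. Is the d\'ej\`a vu between $x$ and $y$ removable?
\end{que}

\begin{thebibliography}{99}

\bibitem{Ba} F.~Bauermeister, {\it Refocusing spacetimes need not be strongly refocusing}, Preprint {\tt arXiv:2605.21871}.

\bibitem{BM} J.~J.~Benavides Navarro, E.~Minguzzi, {\it Global hyperbolicity is stable in the interval topology}, J. Math. Phys. {\bf 52} (2011), 112504.

\bibitem{BeSa} A.~Bernal, M.~S\'anchez, {\it Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes}, Comm. Math. Phys. {\bf 257} (2005), 43--50.

\bibitem{Che} Yu.~V.~Chekanov, {\it Critical points of quasifunctions, and generating families of Legendrian manifolds}, Funct. Anal. Appl. {\bf 30} (1996), 118--128.

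\bibitem{ChNe1} V.~Chernov, S.~Nemirovski, {\it Legendrian links, causality, and the Low conjecture}, Geom. Funct. Anal. {\bf 19} (2010), 1320--1333.

\bibitem{ChNe2} V.~Chernov, S.~Nemirovski, {\it Non-negative Legendrian isotopy in $ST^*M$}, Geom. Topol. {\bf 14} (2010), 611--626.

\bibitem{CoSh} S.~Courte, V.~Shende, {\it A topological classification of generating functions}, Preprint {\tt arXiv:2606.00687}.

\bibitem{EG1} Ya.~Eliashberg, M.~Gromov, {\it Lagrangian intersections and the stable Morse theory}, Boll. Un. Mat. Ital. B (7) {\bf 11} (1997), suppl., 289--326.

\bibitem{EG2} Ya.~Eliashberg, M.~Gromov, {\it Lagrangian intersection theory: finite-dimensional approach}, Geometry of differential equations, Amer. Math. Soc. Transl. Ser.~2, {\bf 186}, AMS, 1998, 27--118.

\bibitem{GKS} S.~Guillermou, M.~Kashiwara, P.~Schapira, {\it Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. {\bf 161} (2012), 201--245.

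\bibitem{JT} X.~Jin, D.~Treumann, {\it Brane structures in microlocal sheaf theory}, {\tt arXiv:1704.04291}.

\bibitem{Kl} V.~L.~Klee, {\it Some topological properties of convex sets}, Trans. Amer. Math. Soc. {\bf 78} (1955), 30--45.

\bibitem{Ku} C.~Kuo, {\it Wrapped sheaves}, {\tt arXiv:2102.06791}.

\bibitem{LS} O.~Lazarev, Z.~Sylvan, {\it Prime-localized Weinstein subdomains}, {\tt arXiv:2009.09490}.

\bibitem{Ma} B.~Mazur, {\it Stable equivalence of differentiable manifolds}, Bull. Amer. Math. Soc. {\bf 67} (1961), 377--384.

\bibitem{Mi} J.~Milnor, {\it Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem{NT} J.~Nat\'ario, P.~Tod, {\it Linking, Legendrian linking and causality}, Proc. London Math. Soc. (3) {\bf 88} (2004), 251--272.

\bibitem{Ne} S.~Nemirovski, {\it Legendrian links and d\'ej\`a vu moments}, {\tt arXiv:2303.12433}.

\bibitem{Pa} R.~Palais, {\it Extending diffeomorphisms}, Proc. Amer. Math. Soc. {\bf 11} (1960), 274--277.

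\bibitem{Pu} P.~Pushkar, {\it Chekanov-type theorem for spherized cotangent bundles}, Preprint {\tt arXiv:1602.08743}.

\bibitem{St} J.~Stallings, {\it The piecewise-linear structure of Euclidean space}, Proc. Cambridge Philos. Soc. {\bf 58} (1962), 481--488.

\bibitem{TT} H.~L.~Tanaka, L.~Traynor, {\it A stable homotopy invariant for Legendrians with generating families}, Preprint {\tt arXiv:2408.01587}.

\bibitem{Tr} L.~Traynor, {\it Generating function polynomials for Legendrian links}, Geom. Topol. {\bf 5} (2001), 719--760.

\bibitem{Uh} K.~Uhlenbeck, {\it A Morse theory for geodesics on a Lorentz manifold}, Topology {\bf 14} (1975), 69--90.

\end{thebibliography}

\end{document}
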